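\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Differential Equations in Arbitrarily Many Variables]{Parameterisation and Elimination for Differential Equations in Arbitrarily Many Variables}
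\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $1$-form with $d\omega=0$ is locally $dt$, and a $1$-form with $\omega\wedge d\omega=0$ is, near a general point, $t_1\,dt_2$. These formulas do not get longer when the dimension grows. We prove that every system of algebraic partial differential equations for covariant tensor fields that is preserved by affine pullback behaves in this way. Near a general point, each smooth real or holomorphic solution belongs to a family of solutions given by a formula of bounded size, built from arbitrary fields and from functions of boundedly many variables. Over $\CC$ we also prove that solvability of such a system is decided on a general affine subspace of bounded dimension. This extends Blatter's functorial Chevalley theorem from polynomial maps to nonlinear differential operators.
\end{abstract}
\maketitle

\section{Introduction}

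\subsection{Differential Polynomials of Tensor Fields}

Let $K$ be $\RR$ or $\CC$, and let $p$ be a covariant tensor field of order $e$ on an open subset of $K^n$. Its derivative $\nabla p$ is a tensor field of order $e+1$. By combining $\nabla$ with tensor products, permutations of the arguments and linear combinations we obtain \emph{natural operators}. Contractions are not allowed. A natural operator makes sense for every $n$ and commutes with pullback along affine maps.

\begin{ex}\label{ex:intro}
The following equations are natural. Each has a classical general solution, valid near a general point.
\begin{enumerate}
\item For a differential form, $d\omega=0$ is solved by $\omega=dq$.
\item For a $1$-form, $\omega\wedge d\omega=0$ is solved by $\omega=t_1\,dt_2$.
\item For a matrix of $1$-forms, $d\omega+\omega\wedge\omega=0$ is solved by $\omega=t^{-1}dt$.
\item For a function, $\operatorname{rk}\nabla^2p\le r$ is solved by the envelopes of families of affine functions with at most $r$ parameters.
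\end{enumerate}
\end{ex}

\subsection{Two Questions}

In (1)--(3) the solution is written in terms of arbitrary fields in all $n$ variables. In (4) it is obtained, through an implicit equation, from functions of at most $r$ variables. The first question is whether \emph{every} natural system has a general solution made from these two ingredients, with a complexity that does not depend on $n$.

The second question concerns images. Whether a $1$-form can be written as $t_1\,dt_2$ is decided by its restrictions to three-dimensional affine subspaces, however large $n$ is. Does the image of every natural operator have this property?

For constant tensors, the corresponding statements are the two main theorems of Blatter \cite{Bl}: a parameterisation theorem, and a version of Chevalley's theorem for polynomial functors. His proofs use induction on a polynomial functor of finite degree. This induction is not available for tensor fields, whose jets contain tensors of every degree.

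\subsection{The Results}

We answer both questions.

Theorem \ref{thm:param} says that a natural system has a bound $N$ with the following property. In any dimension, and near every point of a dense open set, any solution can be written as
\[
p=\alpha\bigl(q,\;c(t(x),u(x),x)\bigr),\qquad\text{where}\qquad G(t(x),u(x),x)=0.
\]
Here $\alpha$ is a natural operator of size at most $N$, the functions $t$ and $u$ have at most $N$ components together, and $c$ and $G$ are polynomials of degree at most $N$ in $x$. The second equation determines $u$. The essential point is that $q$ and $t$ are \emph{free}: if we replace them by any other fields and functions, we again get a solution. The differential equations that remain to be solved are equations for $c$ and $G$ in at most $N$ independent variables. The theorem holds for holomorphic solutions and for real solutions of class $C^\infty$.

Two concrete statements come out of this. If a smooth function satisfies any nonzero natural equation, then near a general point its level sets are foliated by \emph{algebraic} varieties of bounded degree and codimension (Corollary \ref{cor:leaves}). And a closed differential form of bounded strength has, near a general point, a primitive of bounded strength (Corollary \ref{cor:forms}).

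Theorem \ref{thm:chev} says that, over $\CC$, unknown fields can be eliminated from natural equations and inequations by one finite formula that works for all large $n$. In particular, solvability can be tested on a general affine subspace of fixed dimension.

Our proofs give no explicit bounds, and we say nothing about solutions at their singular points.

\subsection{Structure of the Paper}

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:natural} defines natural systems. Section \ref{sec:param} proves the parameterisation theorem. The idea is to let $n$ tend to infinity along an ultrafilter. In the limit, the Poincar\'e lemma forces the tensor fields, taken modulo products, to form an \emph{injective} module over the ring of constant differential operators. The free summands of this module yield $q$ and $t$, and its torsion yields $c$ and $G$. Section \ref{sec:chev} proves the Chevalley theorem and is independent of Section \ref{sec:param}.

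\subsection{Related Work}

Besides \cite{Bl}, the closest results for constant tensors are Draisma's Noetherianity theorem \cite{Dr} and the unirationality and Chevalley theorems for $\GL$-varieties \cite{BDES,BDES2}. Theorem \ref{thm:param} can also be read as a differential counterpart of the small subalgebra theorem of Ananyan and Hochster \cite{AH}. The use of ultraproducts is due to Erman, Sam and Snowden \cite{ESS}, and Lemma \ref{lem:free} adapts their derivation criterion. Lemma \ref{lem:poincare} follows Sullivan's construction of minimal models \cite{Su}. Corollary \ref{cor:leaves} is related to the classical linearity of the fibres of Gauss maps, and to Landsberg's theorem that an unexpectedly large family of lines with high contact at a general point of a hypersurface lies in the hypersurface \cite{La}.

In a fixed dimension, differential elimination is due to Seidenberg \cite{Se}; see also \cite{Kac}. What is new in Theorem \ref{thm:chev} is the uniformity in the dimension. Its proof combines Ritt's characteristic sets \cite{Ri} with Higman's lemma, used as in \cite{AsH}, and with generic changes of coordinates, as in \cite{DLL}. Lemma \ref{lem:extend} takes the place of the shift theorem of \cite{BDES}. The relation between that theorem and the lifting of jets is studied in \cite{CDS}.

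\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor Fields}

A \emph{function} is $C^\infty$ if $K=\RR$ and holomorphic if $K=\CC$. Let $V=K^n$. A tensor field of order $e\ge0$ on an open set $\Omega\subseteq V$ is a function $\Omega\to(V^*)^{\otimes e}$. We fix auxiliary vectors $v_i=(v_{i1},\dots,v_{in})$ of indeterminates, $i\ge1$, and put
\[
D_i=\sum_j v_{ij}\,\partial/\partial x_j .
\]
A tensor field $p$ is the same as the multilinear expression $p(v_1,\dots,v_e)$, and $\nabla p$ corresponds to $D_{e+1}p(v_1,\dots,v_e)$. A symmetric or alternating form has \emph{strength} at most $r$ if it is a sum of at most $r$ products of two forms of positive degree.

\subsection{Modules over $\Sym E$}

Let $F$ be a field of characteristic $0$, and let $E$ be the vector space with basis $e_1,e_2,\dots$. A \emph{module} is a polynomial representation of $\GL(E)=\bigcup_n\GL_n$ with a compatible action of $\Sym E$. Under Schur--Weyl duality these are the FI-modules over $F$. The projective modules are the modules $\Sym E\otimes W$, with $W$ a polynomial representation. We write $I_\tor$ for the submodule of elements of $I$ that are killed by a power of the ideal $(E)$.

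\begin{thm}[{\cite[Theorem 2.3]{Sn}, \cite[\S4]{SS}, \cite[Theorems 1.5 and 1.7]{GL}}]\label{thm:FI}
Finitely generated modules are Noetherian. Each has a finite resolution by finitely generated injective modules, and every finitely generated injective module is the direct sum of a module of finite length and a projective module.
\end{thm}

\begin{lem}\label{lem:koszul}
Let $I$ be a module such that, for every $e\ge0$, the Koszul complex $\Hom_{\GL}(\bigwedge^\bullet E\otimes E^{\otimes e},I)$ is exact in positive degrees. Then $I=I_\tor\oplus(\Sym E\otimes W)$ for some $W$.
\end{lem}

\begin{proof}
The complex computes $\Ext^\bullet(E^{\otimes e},I)$, and every simple module is a summand of some $E^{\otimes e}$. So $\Ext^{>0}(M,I)=0$ when $M$ has finite length. The same holds when $M$ is projective. Induction on the length of an injective resolution gives it for all finitely generated $M$, so $I$ is injective by Baer's criterion. In a locally Noetherian category, an injective object is a direct sum of injective hulls of finitely generated objects \cite[Chapter IV]{Ga}. Theorem \ref{thm:FI} describes these hulls.
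\end{proof}

\subsection{Differential Fields}

Differential fields have characteristic $0$ and a fixed finite number of commuting derivations. We need two theorems of Seidenberg.

\begin{thm}[\cite{Se}]\label{thm:elim}
For every finite boolean combination of differential polynomial equations in $(p,q)$ there is a finite boolean combination of differential polynomial equations in $p$ with the following property. A tuple $p$ in a differential field satisfies the latter if and only if the former has a solution $q$ in a differential extension field.
\end{thm}

\begin{thm}[{see \cite[Theorem 1]{PPR}}]\label{thm:embed}
Let $L_0$ be a countably generated differential field of meromorphic functions on a domain in $\CC^n$. Every finitely generated differential extension of $L_0$ embeds over $L_0$ into the meromorphic functions on a subdomain.
\end{thm}

\section{Natural Systems and Natural Conditions}\label{sec:natural}

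\subsection{Definition}

Fix finitely many unknown tensor fields $z_a$, of given orders. Let $S$ be the polynomial ring over $K$ in the variables $\partial^\beta z_{a,J}$. Here $J$ is a list of positive integers whose length is the order of $z_a$, and $\beta=(\beta_1,\beta_2,\dots)$ is a multi-index with finite support. The ring $S$ has derivations $\partial_1,\partial_2,\dots$, and linear maps $E\to E$ act on it through the indices in $J$ and $\beta$. Let $S_N$ be the subring in which all indices are at most $N$.

For actual tensor fields $z$ in any dimension and $f\in S$, we define $f[z]$ by the substitution
\[
\partial^\beta z_{a,J}\mapsto D^\beta z_a(v_{J_1},v_{J_2},\dots).
\]
This is a polynomial in the vectors $v_i$ whose coefficients are functions of $x$. The definition also makes sense when the components of $z$ lie in a differential field with $n$ derivations and constants containing $K$.

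\begin{de}
A \emph{natural system} is a finite subset $\Sigma\subseteq S$. A \emph{solution} is a tuple $z$ with $f[z]=0$ for all $f\in\Sigma$. A \emph{natural condition} is a finite boolean combination of statements ``$f[z]$ vanishes identically''. We apply natural conditions only to holomorphic fields on connected open sets, and over differential fields.
\end{de}

For $f\in S_N$, the equation $f[z]=0$ says that the pullback of $z$ along every affine map $K^N\to V$ satisfies the differential equation $f=0$. By polarisation, natural systems are equivalent to finite sets of equations $\alpha(z)=0$ with $\alpha$ a natural operator.

\subsection{Examples}

\begin{ex}
The equations of Example \ref{ex:intro} are natural systems. So are $\nabla z=0$ and any symmetry condition on the arguments of $z$. Hence fields with values in arbitrary polynomial functors are covered, and so are constant tensors.
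\end{ex}

\begin{ex}\label{ex:strength}
Let $d\ge2$. The forms of degree $d$ and strength at most $r$ in $k$ variables depend on $O(k^{d-1})$ parameters. For large $k$ they therefore satisfy a nonzero polynomial equation. So the functions $p$ for which $\nabla^dp(x)$ has strength at most $r$ at every point satisfy a nonzero natural equation.
\end{ex}

\begin{ex}\label{ex:network}
Near a general point, $g$ is a function of $h$ if and only if $dg\wedge dh=0$ and either $dh\ne0$ or $dg=0$. Affine functions are given by $\nabla^2h=0$, and constants by $\nabla h=0$. So the statement that a network of given width and depth, with arbitrary holomorphic activation functions, computes $p$ is a natural condition on $p$ and the auxiliary functions. Differential equations for such $p$ are studied in \cite{FKF}.
\end{ex}

\section{Parameterisation of Solutions}\label{sec:param}

\subsection{Statement}

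A natural operator has \emph{size} at most $N$ if it involves at most $N$ fields of order at most $N$, and is a linear combination of at most $N$ products of at most $N$ derivatives of order at most $N$, with permuted arguments.

\begin{de}\label{de:formula}
A \emph{formula} of size at most $N$ on $V=K^n$ consists of the following data.
\begin{enumerate}
\item An open set $T\subseteq K^\rho\times K^a$, with $\rho+a\le N$, and functions $G(\tau,u,x)$ and $c(\tau,u,x)$ on $T\times V$ that are polynomial of degree at most $N$ in $x$. The values of $G$ lie in $K^a$, and the values of $c$ are tuples of tensors on $V$, possibly of order $0$.
\item An open set $U\subseteq K^\rho\times V$ and a function $\Psi:U\to K^a$ such that $G=0$ and $\partial G/\partial u$ is invertible at all points $(\tau,\Psi(\tau,x),x)$.
\item A natural operator $\alpha(q,c)$ of size at most $N$, in which the fields $q$ have positive order.
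\end{enumerate}
An \emph{input} consists of arbitrary tensor fields $q$ on an open subset of $V$ and an arbitrary function $t$ on this subset with $(t(x),x)\in U$. Its \emph{output} is
\[
\alpha\bigl(q,\;c(t(x),\Psi(t(x),x),x)\bigr).
\]
\end{de}

\begin{thm}[Parameterisation of Solutions]\label{thm:param}
Let $K$ be $\RR$ or $\CC$, and let $\Sigma$ be a natural system. There is an integer $N$ with the following property. Let $n$ be arbitrary, and let $p$ be a solution of $\Sigma$ on an open set $\Omega\subseteq K^n$. Then near every point of a dense open subset of $\Omega$, $p$ is an output of a formula of size at most $N$ all of whose outputs are solutions of $\Sigma$.
\end{thm}

\subsection{Examples and Consequences}

The first three solutions in Example \ref{ex:intro} are formulas with $a=0$. The fourth has no inputs: $c(u,x)$ is a scalar that is affine in $x$, and $G=\partial c/\partial u$. The next result says that, for one unknown function, every nonzero equation forces behaviour of the fourth kind.

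\begin{cor}\label{cor:leaves}
Let $f\ne0$ be a differential polynomial in one unknown function. There is an integer $N$ such that every function $p$ with $f[p]=0$, in any dimension, has the following property. Near each point of a dense open set, $p$ is constant on the leaves of a foliation of codimension at most $N$, and each leaf is open in an algebraic set defined by at most $N$ equations of degree at most $N$.
\end{cor}

\begin{proof}
Let $f\in S_k$. If $n<k$, take the foliation by points. Otherwise take a formula as in Theorem \ref{thm:param}. Its outputs are scalars, so they have the form $g(t(x),x)$, where $g(\tau,x)=c_0(\tau,\Psi(\tau,x),x)$ and $c_0$ is a polynomial of bounded degree in $x$.

Suppose that $\partial g/\partial\tau\neq0$ at some $(\tau_0,x_0)$. By the implicit function theorem, every function whose value at $x_0$ is close to $g(\tau_0,x_0)$ is then an output near $x_0$. This contradicts $f\ne0$.

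So $g$ is locally independent of $\tau$, and $p(x)=c_0(\tau_0,u(x),x)$ with $u(x)=\Psi(\tau_0,x)$. The fibre of $(u,p)$ over $(u_0,p_0)$ is locally given by
\[
G(\tau_0,u_0,x)=0,\qquad c_0(\tau_0,u_0,x)=p_0 .
\]
These fibres form a foliation wherever $(u,p)$ has locally constant rank.
\end{proof}

By Example \ref{ex:strength}, this applies whenever some derivative of $p$ of order $d\ge2$ has strength at most $r$ everywhere. The bound then depends only on $d$ and $r$. In particular, if $p$ is a polynomial, the bound does not depend on its degree.

The proof of Theorem \ref{thm:param} also gives the following.

\begin{cor}\label{cor:forms}
For $k\ge3$ and $r\geq 0$ there is an integer $N$ with the following property. Let $\omega$ be a closed $k$-form on a manifold of any dimension, of strength at most $r$ at every point. Then near each point of a dense open set,
\[
\omega=d(\eta_1\wedge\eta_1'+\dots+\eta_N\wedge\eta_N')
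\]
with forms $\eta_i,\eta_i'$ of positive degree.
\end{cor}

\subsection{The Limit Algebra}\label{sec:limit}

Suppose that for each $\nu\in\NN$ we are given a nonempty open set $\Omega_\nu\subseteq K^{n_\nu}$ and finitely many functions on it. We choose a decreasing sequence of nonempty open subsets of $\Omega_\nu$, and a countable \emph{field} $F_\nu$ of germs of functions along this sequence, with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item $F_\nu$ contains the given functions and the coordinates $x_j$, and it is closed under partial derivatives.
\item If $\ell$ is a $1$-form over $F_\nu$ and $d\ell$ is a sum of $r$ products of $1$-forms, then $\ell=dh+\sum_{i=1}^r f_i\,dg_i$ with $h,f_i,g_i\in F_\nu$.
\item If $t_1,\dots,t_m\in F_\nu$ have independent differentials, and $\omega$ is a form of positive degree over $F_\nu$ with $d\omega\in(dt_1,\dots,dt_m)$, then $\omega\in d\eta+(dt_1,\dots,dt_m)$ for a form $\eta$ over $F_\nu$.
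\end{enumerate}
Each instance of these requirements can be met by shrinking the open set and adjoining finitely many functions. Indeed, a function becomes zero or invertible on a smaller open set. For (F2), apply Darboux's theorem where $d\ell$ has constant rank, and then the Poincar\'e lemma. For (F3), apply the Poincar\'e lemma with parameters. Only countably many instances arise, so we can treat them one after another.

Fix a non-principal ultrafilter on $\NN$. The words ``almost all $\nu$'' refer to it. Let $F$ be the ultraproduct of the $F_\nu$. Let $\cA$ consist of the sequences of elements of
\[
F_\nu[v_{ij}]\otimes\textstyle\bigwedge(dx_1,\dots,dx_{n_\nu})
\]
that have bounded degree and involve boundedly many of the vectors $v_i$, modulo equality for almost all $\nu$. Then $\cA=\bigoplus\cA^{k,e}$ is a graded-commutative $F$-algebra, where $k$ is the form degree and $e$ is the degree in the $v_i$. The \emph{degree} is $k+e$.

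Let $\fm$ be the ideal of elements of positive degree. We call the elements of $\fm^2$ \emph{decomposable}. Put $\cT=\cA^{0,\bullet}$. The operators $d$ and $D_i$ act on $\cA$, and linear substitutions among the $v_i$ make $\cT$ a polynomial representation of $\GL(E)$.

A sequence of indices $j_\nu$ defines derivations $\partial/\partial v_{i,j_\nu}$ and $\partial/\partial(dx_{j_\nu})$ of $\cA$. We call these \emph{contractions}. They are $F$-linear of degree $-1$, and no nonzero homogeneous element of $\fm$ is killed by all of them.

\begin{lem}\label{lem:free}\,
\begin{enumerate}[label=(\roman*)]
\item Bihomogeneous lifts of a basis of $\fm/\fm^2$ generate $\cA$ freely as a graded-commutative $F$-algebra.
\item If $\cK\subseteq\cT$ is a graded $F$-subalgebra that is stable under contractions, then $\cK_+\cap\fm^2=\cK_+^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The lifts generate, so we have a surjection $F[Z]\to\cA$ from a free algebra. Let $\Phi\ne0$ be a bihomogeneous element of least degree in the kernel. It has no linear terms. Lift any contraction to a derivation $\iota$ of $F[Z]$ of degree $-1$. Then $\iota\Phi=0$ by minimality.

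Let $z$ be a variable of maximal degree in $\Phi$. For every variable $w$ in $\Phi$, the element $\iota w$ has degree less than $\deg z$. Hence the graded commutator $[\partial/\partial z,\iota]$ kills $w$, and therefore it kills $\Phi$. So $\iota(\partial\Phi/\partial z)=0$. The image of $\partial\Phi/\partial z$ in $\cA$ has positive degree and is killed by all contractions, so it vanishes. As $\partial\Phi/\partial z\ne0$, this contradicts minimality.

(ii) Assume the claim in degrees less than $e$. We can then choose free generators $Z$ of $\cT$ such that a subset $Z'\subseteq\cK$ generates $\cK$ in these degrees. Let $\Phi\in\cK\cap\fm^2$ have degree $e$. Suppose that it involves generators outside $Z'$, and let $z$ be one of maximal degree.

For a contraction $\iota$ we have $\iota\Phi\in F[Z']$, so $\partial(\iota\Phi)/\partial z=0$. The commutator $[\partial/\partial z,\iota]$ kills each generator $w$ occurring in $\Phi$: either $w\in Z'$ and $\iota w\in F[Z']$, or $\deg\iota w<\deg z$. As in (i), we get $\partial\Phi/\partial z=0$, a contradiction. So $\Phi\in F[Z']\cap\fm^2\subseteq\cK_+^2$.
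\end{proof}

\subsection{A Poincar\'e Lemma Modulo Products}

Let $\Theta\subseteq\cA^{1,0}$ be the $F$-span of the forms $dh$ with $h\in F$. A \emph{tuple} is a finite list $t$ of elements of $F$ with independent differentials. Let $\Theta_t$ be the span of these differentials, and let $F^t=\{h\in F:dh\in\Theta_t\}$. For almost all $\nu$, an element of $F^t$ is locally a function of $t$, and its derivatives $\partial h/\partial t_l$ lie in $F^t$ again. Any tuple can be extended so that $\Theta_t$ contains a given finite-dimensional subspace of $\Theta$.

The algebra $\bar\cA=\cA/(\Theta)$ is free by Lemma \ref{lem:free}, and $d$ induces an $F$-linear differential on it. By (F3), $\bar\cA$ has no cohomology in positive form degree. By (F2),
\begin{equation}\label{eq:pfaff}
\text{if }\ell\in\bar\cA^{1,0}\text{ and }d\ell\text{ is decomposable, then }\ell=0 .
\end{equation}
Let $\cQ=\fm/(\fm^2+\Theta)$ be the complex of indecomposables of $\bar\cA$.

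\begin{lem}\label{lem:poincare}
The complex $\cQ$ is exact in positive form degree. Moreover, if $z\in\cT$ has positive degree and $dz\in\fm^2$, then $z$ is congruent modulo $\fm^2$ to an element whose coefficients lie in $F^t$ for some tuple $t$.
\end{lem}

\begin{proof}
We work in $\bar\cA$. Both assertions follow from this claim: \emph{if $z\in\bar\cA^{k,e}$ has positive degree and $dz$ is decomposable, then $z$ is the sum of a closed element and a decomposable element.} Indeed, closed elements are exact when $k>0$. When $k=0$, closed means that $dz\in(\Theta_t)$ in $\cA$ for some $t$, so the coefficients lie in $F^t$.

\begin{itemize}
\item Order the bidegrees $(k,e)$ first by $e$ and then by $k$, and use induction. For $(1,0)$ the claim is \eqref{eq:pfaff}.

\item At each earlier bidegree, lift a basis of a complement of $\ker d$ in $\cQ$ to elements $u$. If the form degree is $0$, also lift a basis of $\ker d$ to closed elements $c$. By induction, all these $c$, $u$ and $du$ have independent classes in $\cQ$, and they span $\cQ$ in all earlier bidegrees. They therefore freely generate a subalgebra $B$ that contains all elements of earlier bidegree. It is stable under $d$, and it is acyclic in positive form degree because it is a Koszul complex over $F[c]$.

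\item Extend the generators of $B$ to free generators of $\bar\cA$, and let $y_i$ be the new generators of bidegree $(k,e)$. In a product of bidegree $(k+1,e)$ of two elements of positive degree, both factors have earlier bidegree, unless their bidegrees are $(1,0)$ and $(k,e)$. Hence
\[
dz=b+\sum_i\ell_iy_i,\qquad b\in B,\quad \ell_i\in\bar\cA^{1,0}\subseteq B .
\]

\item Apply $d$ and reduce modulo the ideal generated by $\bar\cA^{1,0}$. This gives $db+\sum_i(d\ell_i)y_i\equiv0$. Since $db$ and $d\ell_i$ lie in $B$, freeness implies $d\ell_i\equiv0$. So $d\ell_i$ is decomposable, and $\ell_i=0$ by \eqref{eq:pfaff}.

\item Thus $dz$ is a closed element of $B$, and $dz=db'$ with $b'\in B^{k,e}$. The linear part of $b'$ is a combination of generators $du$. We may drop it, so $b'$ is decomposable and $z-b'$ is closed. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
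The set of $k$-covectors of strength at most $r$ is a finite union of locally closed submanifolds, over each of which a decomposition can be chosen locally as a function of the covector. This follows by stratifying the polynomial maps that parameterise the set. So in a chart, and after shrinking to a nonempty open subset, $\omega$ is a sum of $r$ products of differential forms.

If the corollary fails, there is for each $\nu$ such a form on an open set $\Omega_\nu$ that has no primitive with at most $\nu$ terms on any nonempty open subset. In the limit we get a closed $\omega\in\fm^2$. Write $\omega=d\eta$ using (F3). Since $\eta$ has degree at least $2$, Lemma \ref{lem:poincare} gives $\eta\in d\cA+\fm^2$. So $\omega\in d(\fm^2)$, a contradiction for almost all $\nu$.
\end{proof}

\subsection{The Module of Indecomposable Fields}

Define a polynomial representation $I$ over $F$ by
\[
I_0=\Theta,\qquad I_e=\cT_e/(\cT_e\cap\fm^2)\quad(e\ge1).
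\]
Let $e_i\in E$ act on $I_0$ by $\ell\mapsto\ell(v_i)$, and on $I_e$ by $D_i$ for $e\geq1$. These maps are $F$-linear, since $(D_ih)z$ is decomposable for $h\in F$ and $z\in\fm$. They commute, since $d\ell$ is decomposable for $\ell\in\Theta$. So $I$ is a module.

The space $\Hom_{\GL}(\bigwedge^kE\otimes E^{\otimes e},I)$ consists of the elements of $I$ that are multilinear in $v_1,\dots,v_{k+e}$ and alternating in the first $k$ vectors. Regard these as $k$-forms. The Koszul differential then becomes $d$, up to nonzero scalars. For $e>0$, the Koszul complex is the direct summand of $\cQ^{\bullet,e}$ that is multilinear in the remaining $e$ vectors. For $e=0$, it is
\[
\Theta\hookrightarrow\cA^{1,0}\to\cQ^{2,0}\to\cQ^{3,0}\to\cdots,
\]
which has the same cohomology as $\cQ^{\bullet,0}$. Lemmas \ref{lem:koszul} and \ref{lem:poincare} now give
\begin{equation}\label{eq:split}
I=I_\tor\oplus(\Sym E\otimes W).
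\end{equation}

We next identify the torsion. For a tuple $t$, a \emph{$t$-polynomial} is a sequence $c$ of polynomials of bounded degree, in variables $y_1,\dots,y_{n_\nu}$ and boundedly many vectors $v_i$, with coefficients in $F_\nu^t$. It is \emph{scalar} if it involves no $v_i$. Substituting $y=x$ gives its \emph{value} $c(x)\in\cT$. The values of all $t$-polynomials, for all $t$, form a graded $F$-subalgebra $\cK\subseteq\cT$ that is stable under contractions.

Put $\delta_i=\sum_jv_{ij}\,\partial/\partial y_j$. For scalar $G$, put $\delta G=\sum_j(\partial G/\partial y_j)(x)\,dx_j$. The chain rule reads
\begin{equation}\label{eq:chain}
D_i(c(x))=(\delta_ic)(x)+\sum_l\frac{\partial c}{\partial t_l}(x)\,D_it_l .
\end{equation}

\begin{lem}\label{lem:torsion}\,
\begin{enumerate}[label=(\roman*)]
\item The image of $\cK_+$ in $I$ is the part of $I_\tor$ of positive degree.
\item $\Theta\cap I_\tor$ is the set of all $\delta G$, where $G$ is a scalar $t$-polynomial for some $t$ and $G(x)=0$. For such $G$ we have $\delta G\in\Theta_t$.
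\end{enumerate}
\end{lem}

\begin{proof}
(i) If $c$ has positive degree in the $v_i$, the sum in \eqref{eq:chain} is decomposable. So $e_i$ acts on the class of $c(x)$ through $\delta_i$. This lowers the degree in $y$, so the class is torsion.

Conversely, let $z\in\cT_+$ be multihomogeneous in $v_1,\dots,v_m$, with $D_{m+1}^{k+1}z\in\fm^2$. Polarising gives $D_{m+2}D_{m+1}^kz\in\fm^2$, that is, $d(D_{m+1}^kz)\in\fm^2$. By Lemma \ref{lem:poincare}, $D_{m+1}^kz$ is congruent to an element $c(v_1,\dots,v_{m+1})$ of the same multidegree with coefficients in some $F^t$. The $t$-polynomial $\tilde c=c(v_1,\dots,v_m,y)/k!$ satisfies $\delta_{m+1}^k\tilde c=c$. Hence $D_{m+1}^k(z-\tilde c(x))\in\fm^2$, and we conclude by induction on $k$.

(ii) If $G(x)=0$, then $\delta G\in\Theta_t$ by \eqref{eq:chain}, and $\delta G$ is torsion by (i).

Conversely, let $\ell\in\Theta$ with $e_1^{k+1}\ell=0$. If $k=0$, then $\ell=0$. Otherwise, as in (i), the class $e_1^k\ell$ is represented by a form $c(v_1)$ of degree $k$ with coefficients in some $F^t$. Extend $t$ so that $c(x)\in F^t$, and put $G=(c(y)-c(x))/k!$. Then $G(x)=0$, and $e_1^k\,\delta G$ is the class of $c(v_1)$. So $e_1^k(\ell-\delta G)=0$, and we use induction on $k$.
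\end{proof}

Fix a tuple $s$, and let
\[
\Gamma_s=\operatorname{span}_F\{\delta G:G\text{ a scalar $s$-polynomial with }G(x)=0\}\subseteq\Theta_s\cap I_\tor .
\]
Choose such polynomials $G=(G_1,\dots,G_a)$ for which the $\delta G_i$ form a basis of $\Gamma_s$. For almost all $\nu$, and near any point $x_0$ of a sufficiently small member of our sequence of open sets, we can regard $G$ as a function $G(\sigma,y)$, where $\sigma$ stands for the value of $s$. The equation $G=0$ defines a manifold $M$ near $(s(x_0),x_0)$ that contains the graph of $s$. The next lemma says that $M$ is the Zariski closure of this graph in the direction of $y$, as far as polynomials of bounded degree can tell.

\begin{lem}\label{lem:dense}
Let $H$ be an $s$-polynomial with $H(x)=0$. For almost all $\nu$, and for $x_0$ in a sufficiently small member of the sequence of open sets, $H$ vanishes on $M$ near $(s(x_0),x_0)$.
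\end{lem}

\begin{proof}
For each $\nu$ choose an $a\times a$ minor of $\partial G/\partial y$ that is nonzero at $y=x$. For a further index $j$ and a scalar $H'$, let $\xi_jH'$ be the $(a+1)\times(a+1)$ minor of $\partial(G,H')/\partial y$ on the chosen columns and column $j$. The $\xi_j$ are polynomial vector fields of bounded degree. They span the tangent spaces of the slices $\sigma=\text{const}$ of $M$.

If $H'(x)=0$, then $\delta H'\in\Gamma_s$, so $(\xi_jH')(x)=0$ for every sequence of indices $j$. We iterate this, starting from the coefficients of $H$ with respect to the $v_i$. Put $b=\deg H\cdot\prod\deg G_i$, with degrees taken in $y$. For almost all $\nu$, all derivatives $\xi_{j_1}\cdots\xi_{j_k}$ with $k\le b$ of all these coefficients have value zero. Otherwise we could choose a nonzero one for each $\nu$ and obtain a contradiction in $F$.

So on the slice $\sigma=s(x)$, every coefficient of $H$ vanishes to order greater than $b$ at $y=x$. By B\'ezout's theorem, applied to a general curve section of the complexified slice through this point, it vanishes identically near the point. Take a neighbourhood of $(s(x_0),x_0)$ in $M$ whose slices are connected. They are analytic, and after shrinking each of them meets the graph, since $s$ is a submersion. Hence $H$ vanishes on this neighbourhood.
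\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:param}]\,
\begin{itemize}
\item It suffices to find $N$ such that every solution has the required form on \emph{some} nonempty open subset, since we can apply this to all its restrictions. If there is no such $N$, choose for each $\nu$ a solution for which the bound $\nu$ fails. Form the limit algebra, with the components of these solutions and the coefficients of $\Sigma$ as the given functions. We obtain fields $p$ in $\cT$ with $f[p]=0$ for $f\in\Sigma$.

\item Decompose the part of positive degree of $W$ in \eqref{eq:split} into Schur functors $S_\lambda E$, and lift each summand equivariantly to $\cT$. A lift is a tensor field $q_i$ of order $|\lambda|$ that is fixed by a Young idempotent. By the \emph{components} of $q_i$ we mean the images of a weight basis of $S_\lambda E$.

\item By \eqref{eq:split} and Lemma \ref{lem:torsion}, the part of $I$ of positive degree is spanned by $\cK_+$, by derivatives of elements of $F$, and by the components of the $q_i$ and their derivatives. So these elements generate $\cT$ as an $F$-algebra. Express $p$ in terms of them and take the multilinear part. This gives
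\[
p=\alpha(q,c(x)),
\]
where $\alpha$ is a natural operator, $q$ consists of finitely many $q_i$, and $c$ consists of finitely many $t$-polynomials for one tuple $t$. Coefficients from $F$ are included in $c$. We include the Young idempotents in $\alpha$, so that arbitrary tensor fields can be substituted for $q$.

\item Write $t=(t',t'')$, where $dt'$ is a basis of $\Theta_t$ modulo $\Theta_t\cap I_\tor$. By Lemma \ref{lem:torsion}(ii), we can extend $t$ to a tuple $s$ with $\Theta_t\cap I_\tor\subseteq\Gamma_s$. Choose $G$ and $M$ as above. Since $\Gamma_s$ is torsion, $dt'$ is independent modulo $\Gamma_s$. So we can write $s=(t',w,u)$, where $(dt',dw)$ is a basis of $\Theta_s/\Gamma_s$. As
\begin{equation}\label{eq:bound}
dt''\in\Theta_{t'}+\Gamma_s,
\end{equation}
the functions $t''$ are among the $u$.

\item By \eqref{eq:chain}, $\delta G=-(\partial G/\partial s)(x)\,ds$. Therefore $\partial G/\partial u$ is a square matrix, and its determinant $\Delta$ has nonzero value. So $M$ is locally a graph $u=\Psi(t',w,y)$. The data $G$, $c$, $\Psi$ and $\alpha$ form a formula with $\tau=(t',w)$, and $p$ is one of its outputs. For almost all $\nu$, its size is bounded by a number independent of $\nu$. It remains to show that all its outputs are solutions.

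\item Let $\cR$ be the ring of $s$-polynomials with $\Delta$ inverted. Regard its elements as functions on $M$, with coordinates $(t',w,y)$. By implicit differentiation, $\cR$ is stable under the derivatives in $t'$, in $w$, and in $y$ along $v_i$. Each element of $\cR$ has a value in $\cK$. If this value is zero, the element vanishes on $M$ by Lemma \ref{lem:dense}. We use this for finitely many elements and shrink the domain of $\Psi$ accordingly, to a box.

\item Differentiating $u(x)=\Psi(t'(x),w(x),x)$ gives
\[
du=\frac{\partial\Psi}{\partial t'}\,dt'+\frac{\partial\Psi}{\partial w}\,dw-\Bigl(\frac{\partial G}{\partial u}\Bigr)^{-1}\delta G .
\]
Let $\Psi''$ be the part of $\Psi$ that gives $t''$. Comparison with \eqref{eq:bound} shows that $\partial\Psi''/\partial w$ has value zero, so it vanishes on $M$. Since $c$ is a $t$-polynomial, it follows that $c$ is independent of $w$ on $M$.

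\item Let $\tilde p$ be the output of an arbitrary input $(\tilde q,\tilde t',\tilde w)$, and let $f\in\Sigma$. By the chain rule and the previous step,
\begin{equation}\label{eq:expand}
f[\tilde p]=\sum_\mu H_\mu(\tilde t'(x),\tilde w(x),x)\cdot\mu .
\end{equation}
Here $\mu$ runs over finitely many distinct monomials in the $D^\beta\tilde t'_l$ with $\beta\ne0$, and in the $D^\beta$ of the components of $\tilde q$. The coefficients $H_\mu\in\cR$ do not depend on the input. No derivatives of $\tilde w$ occur.

\item Now take the original input. By \eqref{eq:split}, the classes of the $D^\beta t'_l$ and of the $D^\beta$ of the components of $q$ are linearly independent modulo $I_\tor$. By Lemmas \ref{lem:free}(ii) and \ref{lem:torsion}(i), $\cK$ is generated by lifts of a basis of the part of $I_\tor$ of positive degree. So by Lemma \ref{lem:free}(i), the monomials $\mu$ are linearly independent over $\cK$.

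\item Since $f[p]=0$, equation \eqref{eq:expand} shows that every $H_\mu$ has value zero. Hence every $H_\mu$ vanishes on $M$, and $f[\tilde p]=0$ for all inputs. This contradicts the choice of the solutions for almost all $\nu$. \qedhere
\end{itemize}
\end{proof}

\begin{re}
The conditions that make the formula work are the equations $H_\mu=0$ on $\{G=0\}$. After clearing powers of $\Delta$, they are polynomial in $y$ and in finitely many derivatives of the coefficients of $c$ and $G$ with respect to $s$. In this sense the theorem reduces a natural system to one in at most $N$ independent variables.
\end{re}

\section{Chevalley's Theorem for Differential Equations}\label{sec:chev}

\subsection{Statement}

In this section $K=\CC$, and the unknowns are split as $z=(p,q)$. Let $R\subseteq S$ be the subring of the variables belonging to $p$, and put $R_N=R\cap S_N$. Given a natural condition $\cC(p,q)$, we call a holomorphic field $p$ on a domain \emph{solvable} if $\cC(p,q)$ holds for some holomorphic $q$ on a nonempty subdomain.

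\begin{thm}\label{thm:chev}
For every natural condition $\cC(p,q)$ there are an integer $N$ and a natural condition $\cC'(p)$ with the following property. For every $n\ge N$ and every holomorphic $p$ on a domain $\Omega\subseteq\CC^n$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $p$ is solvable;
\item $\cC'(p)$ holds;
\item for all $(x,v_1,\dots,v_N)$ outside a proper analytic subset of $\Omega\times(\CC^n)^N$, the pullback of $p$ along $y\mapsto x+\sum y_iv_i$, restricted to a small ball around $0\in\CC^N$, is solvable.
\end{enumerate}
\end{thm}

For instance, the functions that a network as in Example \ref{ex:network} computes locally are described by one finite boolean combination of differential equations, for all large input dimensions.

For another instance, let $\alpha$ be a polynomial transformation and let $Y$ be a closed subset of its source. By \cite{Dr}, the statement ``$\nabla q=0$, $q\in Y$ and $\alpha(q)=p$'' is a natural condition. For constant $p$, the theorem says that $\alpha(Y)$ is determined by $\CC^N$ in the sense of \cite{Bl}. This is the case to which Blatter reduces his Chevalley theorem.

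\subsection{Proof}

Call an ideal of $S$ \emph{stable} if it is preserved by all $\partial_i$ and by all linear maps $E\to E$. Stability under linear maps is equivalent to stability under the Lie algebra of $\GL(E)$, which acts by derivations. In characteristic $0$, a derivation that preserves an ideal preserves its minimal primes. So the radical of a stable ideal is an intersection of stable primes.

For fields $z$ over a differential field, $\{f:f[z]=0\}$ is a stable prime. Whether $z$ satisfies a natural condition depends only on this prime.

Order the variables $\partial^\beta z_{a,J}$ lexicographically by $(a,J,\beta)$. Here the fields $p$ come before the fields $q$, lists $J$ are compared lexicographically, and multi-indices are compared at the largest position where they differ. This is a well-order. It is preserved by each $\partial_i$ and by each strictly increasing map $\sigma:\NN\to\NN$, acting through $e_i\mapsto e_{\sigma(i)}$. Moreover $y<\partial_iy$ for every variable $y$. Below, $\sigma$ always denotes such a map.

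\begin{lem}\label{lem:charset}
Let $\fP$ be a stable prime. There are $f_1,\dots,f_k\in\fP$, an element $H\notin\fP$, a set $\Lambda$ of variables, and for each $y\in\Lambda$ a polynomial $f_y$ of the form $\partial^\beta\sigma f_i$, such that:
\begin{enumerate}[label=(\roman*)]
\item the greatest variable of $f_y$ is $y$, and $\partial f_y/\partial y$ divides some $\sigma H$;
\item every element of $\fP$, multiplied by a suitable product of elements $\sigma H$, lies in the ideal generated by the $f_y$.
\end{enumerate}
\end{lem}

\begin{proof}\,
\begin{itemize}
\item Let $\Lambda$ be the set of variables $y$ that are the greatest variable of some $f\in\fP$ whose leading coefficient in $y$ is not in $\fP$. Let $d(y)$ be the least degree in $y$ of such an $f$. If $f$ attains this degree, then $\partial f/\partial y\notin\fP$.

\item Write $y\preceq y'$ if $y'=\partial^\beta\sigma y$ for some $\beta$ and $\sigma$. Encode $\partial^\beta z_{a,J}$ by $a$ and the finite word whose $i$-th letter is $(\beta_i,\{l:J_l=i\})$. Compare letters by the usual order in the first entry and by equality in the second. Higman's lemma \cite{Hi} then shows that $\preceq$ is a well-quasi-order. So is its product with the order on $\NN$. Hence there are $y_1,\dots,y_k\in\Lambda$ such that every $y\in\Lambda$ satisfies $y_i\preceq y$ and $d(y_i)\le d(y)$ for some $i$.

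\item Choose $f_i$ attaining $d(y_i)$. Let $H$ be the product of the leading coefficients of the $f_i$ and of the $\partial f_i/\partial y_i$. For $y=\partial^\beta\sigma y_i$ as above, put $f_y=\partial^\beta\sigma f_i$. If $\beta=0$, this has degree $d(y_i)$ in $y$. If $\beta\ne0$, it is linear in $y$, with coefficient $\sigma(\partial f_i/\partial y_i)$. This proves (i). The leading coefficient of $f_y$ also divides $\sigma H$, and $\sigma H\notin\fP$ because $\sigma$ has a linear left inverse. So $f_y$ has degree exactly $d(y)$.

\item We prove (ii) by induction on the greatest variable $y$ of $f\in\fP$. If $y\in\Lambda$, pseudo-division by $f_y$ lets us assume that $\deg_yf<d(y)$. In either case, the definitions of $\Lambda$ and $d(y)$ show that the leading coefficient of $f$ lies in $\fP$, and successively that all its coefficients do. These involve only smaller variables. \qedhere
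\end{itemize}
\end{proof}

\begin{lem}\label{lem:basis}
The stable primes of $S$ form a Noetherian space in the Zariski topology. The same holds for $R$.
\end{lem}

\begin{proof}
We follow the argument of Ritt and Raudenbush. For $A\subseteq S$, write $\langle A\rangle$ for the radical of the stable ideal generated by $A$. Suppose that some radical stable ideal is not of this form with $A$ finite. By Zorn's lemma there is a maximal such ideal $\fP$.

Suppose that $gh\in\fP$ and $g,h\notin\fP$. By maximality there is a finite $A\subseteq\fP$ with $\langle\fP,g\rangle=\langle A,g\rangle$ and $\langle\fP,h\rangle=\langle A,h\rangle$. Every stable prime containing $A$ and $gh$ then contains $\fP$, so $\fP=\langle A,gh\rangle$. This is impossible, so $\fP$ is prime.

Take $f_i$ and $H$ from Lemma \ref{lem:charset}, and a finite $A\subseteq\fP$ with $\langle\fP,H\rangle=\langle A,H\rangle$. Let $\fQ$ be a stable prime containing $A$ and the $f_i$. If $H\in\fQ$, then $\fP\subseteq\fQ$. If $H\notin\fQ$, then $\fQ$ contains all $f_y$ and no $\sigma H$, so again $\fP\subseteq\fQ$. Hence $\fP=\langle A,f_1,\dots,f_k\rangle$, a contradiction.
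\end{proof}

The main step is to extend jets of solutions from a subspace to the whole space. The homomorphisms in the next lemma need not respect derivations.

\begin{lem}\label{lem:extend}
Let $\fP$ and $H$ be as in Lemma \ref{lem:charset}, with $H\in S_N$. Let $n\ge N$, and let $L\supseteq\CC$ be a field. Let
\[
\chi:S_N\to L,\qquad\psi:R_n\to L
\]
be $\CC$-algebra homomorphisms that agree on $R_N$ and kill all elements of $\fP$ in their domains. Suppose that $\chi(\gamma H)\ne0$ for some $\gamma\in\GL_N$. Then $\chi$ and $\psi$ have a common extension $S_n\to L$ that kills $\fP\cap S_n$.
\end{lem}

\begin{proof}\,
\begin{itemize}
\item After changing coordinates by $\gamma$, we may assume that $\chi(H)\ne0$. Extend $\chi$ to $S$ and $\psi$ to $R$ by sending all new variables to $0$. They still kill the elements of $\fP$, because $\fP$ is stable under the projections of $E$ onto $\CC^N$ and $\CC^n$.

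\item Let $b$ be an infinite upper triangular matrix, acting by $be_j=\sum_{i\le j}b_{ij}e_i$. For each $\sigma$, the element $\chi(b\sigma H)$ is a polynomial in finitely many $b_{ij}$. It is nonzero: since $i\le\sigma(i)$, we can specialise to $be_{\sigma(i)}=e_i$ for $i\le N$, and then it equals $\chi(H)$. There are only countably many of these polynomials. So there is an invertible $b$ with complex entries such that $\chi(b\sigma H)\ne0$ for all $\sigma$.

\item Put $L_k=L[\varepsilon]/(\varepsilon^k)$. Let $\theta:S\to L_k$ kill $\fP$ and reduce to $\chi$. We claim that any lift of $\theta|_R$ to $L_{k+1}$ that kills $\fP\cap R$ extends to a lift of $\theta$ that kills $\fP$.

The automorphism $b$ preserves $R$ and $\fP$. After composing with it, we may assume that all $\theta(\sigma H)$ are units. Lift the variables of $q$ in increasing order. For $y\notin\Lambda$ choose any lift. For $y\in\Lambda$ choose the unique lift that makes $f_y$ vanish, which exists because $\partial f_y/\partial y$ maps to a unit. The remaining $f_y$ lie in $\fP\cap R$, so all $f_y$ are killed. By Lemma \ref{lem:charset}(ii), so is $\fP$.

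\item Grade $S$ by the number of indices greater than $N$, counted with multiplicity. Its part of degree $0$ is $S_N$, and $\fP$ is a graded ideal. We construct compatible \emph{graded} homomorphisms $\theta_k:S/\fP\to L_k$ such that $\theta_k(r)=\psi(r)\varepsilon^j$ for $r\in R$ of degree $j$. Start with $\theta_1=\chi$. Given $\theta_k$, the previous step gives a lift $\theta'$ with the right values on $R$. For $f$ of degree $j$, define $\theta_{k+1}(f)$ to be the term of $\theta'(f)$ of degree $j$ in $\varepsilon$. Since $\theta_k$ is graded, $\theta'(f)$ is divisible by $\varepsilon^j$ for $j\le k$. Hence $\theta_{k+1}$ is multiplicative, and it is the required lift.

\item Together the $\theta_k$ define a graded homomorphism $S/\fP\to L[\varepsilon]$. Set $\varepsilon=1$ and restrict to $S_n$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chev}]\,
\begin{itemize}
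\item The stable primes that satisfy $\cC$ form a constructible subset of a Noetherian space. By Noetherian induction, it is a finite union of sets
\[
Y_i=\{\fQ:\fP_i\subseteq\fQ,\ H_i\notin\fQ\},
\]
where $\fP_i$ is a stable prime and $H_i\notin\fP_i$ is a multiple of an element $H$ provided by Lemma \ref{lem:charset} for $\fP_i$. By Lemma \ref{lem:basis}, there is a finite set $A_i\subseteq\fP_i\cap R$ such that every stable prime of $R$ containing $A_i$ contains $\fP_i\cap R$. Choose $N$ such that $S_N$ contains the $H_i$, the $A_i$ and the polynomials occurring in $\cC$.

\item In dimension $N$, the condition $\cC$ is a finite boolean combination of differential equations. Theorem \ref{thm:elim} eliminates $q$ from it and gives a boolean combination of equations $g_j=0$, with $g_j\in R_N$. Define $\cC'(p)$ by replacing each $g_j=0$ with $g_j[p]=0$.

\item Choose $(x,v_1,\dots,v_N)$ outside the zero sets of those $g_j[p]$ that are nonzero. Then $g_j$ vanishes identically on the pullback of $p$ if and only if $g_j[p]=0$. By Theorems \ref{thm:elim} and \ref{thm:embed}, this pullback is solvable if and only if $\cC'(p)$ holds. So (ii) and (iii) are equivalent.

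\item Assume (i), with solution $q$. Choose linear coordinates on $\CC^n$ such that each nonzero $f[p,q]$, with $f$ occurring in $\cC$ or among the $g_j$, remains nonzero when $v_1,\dots,v_N$ are the first $N$ basis vectors. Keep only the first $N$ derivations of the field of meromorphic functions, and only the components of $p$ and $q$ with indices at most $N$. These components satisfy $\cC$ in dimension $N$. By the choice of the $g_j$ and of the coordinates, $\cC'(p)$ holds.

\item Now assume (ii). Choose coordinates in the same way, for the $g_j$ and the elements of the $A_i$. Let $L_0$ be the field of meromorphic functions on $\Omega$, and let $\psi:R_n\to L_0$ be evaluation at $p$. By Theorem \ref{thm:elim}, there is a differential extension $L$ of $(L_0,\partial_1,\dots,\partial_N)$ in which $\cC$ has a solution in dimension $N$. Let $\chi:S_N\to L$ be evaluation at this solution. It agrees with $\psi$ on $R_N$.

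\item The stable prime of this solution lies in some $Y_i$. So $\chi$ kills $\fP_i\cap S_N$, and $\chi(\gamma H_i)\ne0$ for some $\gamma\in\GL_N$. In particular $\psi(A_i)=0$. By the choice of coordinates, $f[p]=0$ for all $f\in A_i$, and hence for all $f\in\fP_i\cap R$. Lemma \ref{lem:extend} now gives a common extension $\theta:S_n\to L$ of $\chi$ and $\psi$ that kills $\fP_i\cap S_n$.

\item The ring $L_0\otimes_{R_n}S_n$ is the ring of differential polynomials in the components of $q$ over $L_0$, with all $n$ derivations. The map $\theta$ induces a homomorphism from it to $L$. The largest differential ideal in the kernel is prime, since it is the kernel of the Taylor homomorphism to a power series ring over $L$. It contains the image of $\fP_i\cap S_n$, and it does not contain $\gamma H_i$. In the fraction field of the quotient we therefore obtain a field $q$ such that the stable prime of $(p,q)$ lies in $Y_i$. So $\cC(p,q)$ holds.

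\item Apply Theorem \ref{thm:embed} to the differential field generated by the components of $p$ and the coefficients of $\cC$, and to its extension by the components of $q$. This realises $q$ by meromorphic functions on a subdomain of $\Omega$. After shrinking the subdomain they are holomorphic, which proves (i). \qedhere
\end{itemize}
\end{proof}

\end{document}
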